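# A short proof of the isometric realization theorem for cross caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda, Naokawa, Umehara and Yamada proved that a Whitney metric is formally induced by a unique cross cap with prescribed characteristic function. We give a short proof directly from the definitions. A dimension count reduces the theorem to the injectivity of one linear map, and injectivity follows from a divisibility argument. In a supplement we use the same identities to show that the formal solution converges when the data are real analytic.

## 1. Introduction

### The theorem

Let $g$ be a smooth positive semi-definite metric on a surface. It is a *Whitney metric* [3] if each singular point is the origin of coordinates $(u,v)$ in which $g=E\,du^2+2F\,du\,dv+G\,dv^2$ satisfies
$$
F=G=G_u=G_v=0,\qquad E_v=2F_u,\qquad \det\operatorname{Hess}(EG-F^2)\neq0\qquad\text{at }0. \tag{1}
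$$
We fix such coordinates, use them to orient the surface, and work with germs at $0$. A germ is *flat* if its Taylor series vanishes.

After an orientation-preserving motion of $\mathbb R^3$, every cross cap has the Bruce–West *normal form* [2]
$$
f=\bigl(x,\ xy+b(y),\ z\bigr). \tag{2}
$$
Here $(x,y)$ are positively oriented coordinates centred at $0$, and
$$
b(0)=b'(0)=b''(0)=0,\qquad z(0)=0,\qquad dz(0)=0,\qquad z_{yy}(0)>0.
$$
The function $b$ is the *characteristic function* of $f$. Conversely, (2) is always a cross cap, by Whitney's criterion [8]: at $0$ we have $f_y=0$, and $f_x,f_{xy},f_{yy}$ are linearly independent.

If $df\cdot df=g$ at $0$, then $x_v(0)=0$. Hence $x_u(0)$ and $y_v(0)$ have the same sign, which we call the *sign* of $f$.

**Theorem 1** (Honda–Naokawa–Umehara–Yamada [4, Theorem 1.10]). *Let $g$ satisfy (1), let $b$ be a smooth germ with $b(0)=b'(0)=b''(0)=0$, and fix a sign. There is a smooth cross cap $f$ in normal form, of that sign, such that*

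1. *$df\cdot df-g$ is flat, and*
2. *the characteristic function of $f$ has the same Taylor series as $b$.*

*Any two such maps differ by a flat map.*

These are the normalizations under which uniqueness is proved in [4], where the sign is fixed after Lemma 1.13. The sign cannot be omitted: $(u,uv,v^2)$ and $(-u,uv,v^2)$ induce the same metric, and both have $b=0$.

### Previous work

The only earlier proof I know is that of [4]. It starts from a normal form theorem for the 2-jet of $g$ [3, Theorem 4.11] and solves nine scalar equations in degree two. Its Sections 2–4 then develop a calculus of Taylor coefficients, sort the terms of the metric into leading and ignorable ones, and solve three coupled recurrences by elimination.

Convergence is left open in [4]. Whether every analytic Whitney metric is induced by a cross cap is asked there, and again in [5, Question C]. For a related class of degenerate analytic metrics, Enciso and Kamran [6] obtain isometric embeddings of a branched cover.

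### What is new

Section 2 is a complete proof of Theorem 1. It keeps from [4] the order in which the homogeneous parts of $x,y,z$ are determined, and the final use of Borel's theorem. There are three simplifications.

- We eliminate $x$ by an exactness criterion. This settles degree two without the normal form theorem of [3].
- One difference of squares replaces the term-by-term analysis.
- We never solve the linear equations. They form a square system, and any element of its kernel is divisible by every power of $u$.

No lemma of [3] or [4] is used. The differentiations below are the classical ones from Janet's embedding theorem [7]. The point is that, at a cross cap, they produce the Euler-type operator $u\partial_u+2v\partial_v$.

The same identities answer the analytic question. To my knowledge the following result is new. It is proved in Section 3, which is not needed for Theorem 1.

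**Theorem 2.** *If $E,F,G$ and $b$ are real analytic, then $f$ in Theorem 1 can be chosen real analytic, with $df\cdot df=g$ and with characteristic function $b$.*

## 2. Proof of Theorem 1

We work in $\mathbb R[[u,v]]$ and replace $g$ and $b$ by their Taylor series. Let $H_m$ be the space of homogeneous polynomials of degree $m$. We write $P_m$ for the part of $P$ of degree $m$, and $O_m$ for any series with no terms of lower degree. For tensors, degrees refer to the coefficients.

**Proposition.** *There is exactly one triple of formal series with*
$$
x,y=O_1,\qquad z=O_2,\qquad x_u(0),\ y_v(0),\ z_{vv}(0)>0 \tag{3}
$$
*such that $f=(x,xy+b(y),z)$ satisfies $df\cdot df=g$.*

This implies Theorem 1. Indeed, replacing $(u,v)$ by $(-u,-v)$ reverses the sign, so we may take the sign to be positive. Every solution has $x_v(0)=0$. Given this, (3) says precisely that (2) is a normal form of positive sign, so uniqueness follows. For existence, use Borel's theorem that every formal series is the Taylor series of a smooth function: choose smooth representatives of $x,y,z$ and insert them in (2).

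To prove the Proposition, define for any symmetric tensor $h=E\,du^2+2F\,du\,dv+G\,dv^2$
$$
G(h)=G,\qquad \Gamma(h)=2F_u-E_v .
$$
The form $E\,du+2F\,dv$ is closed exactly when $\Gamma(h)=0$. Therefore
$$
h=du\,d\xi\ \text{ for some }\xi\quad\Longleftrightarrow\quad G(h)=\Gamma(h)=0, \tag{4}
$$
and $\xi$ is then unique up to a constant. For vector-valued $\alpha,\beta$, the product rule gives
$$
G(d\alpha\cdot d\beta)=\alpha_v\cdot\beta_v,\qquad
\Gamma(d\alpha\cdot d\beta)=\alpha_v\cdot\beta_{uu}+\alpha_{uu}\cdot\beta_v. \tag{5}
$$

### Step 1. Coordinates

We have $E(0)>0$. Otherwise the nonnegative functions $E$ and $G$ would both be $O_2$, and $0\le EG-F^2\le EG$ would contradict the Hessian condition. Rescale $u$ by a positive factor so that $g_0=du^2$. By (1) and (4), $g_1=2\,du\,d\xi$ with $\xi\in H_2$. Taking $u+\xi$ as the new $u$ gives $g=du^2+O_2$.

The function $EG-F^2$ still has a nondegenerate minimum at $0$, and its quadratic part is now $G_2$. So $G_2$ is positive definite. A substitution $v\mapsto\lambda v+\mu u$ with $\lambda>0$ turns $G_2$ into $\lambda^2G_2(u,\lambda v+\mu u)$. Completing the square, we may assume
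$$
g=du^2+O_2,\qquad G_2=c^2(u^2+v^2),\qquad c>0 .
$$
These changes preserve (3), since every solution has $x_v(0)=0$.

### Step 2. Degrees at most two

The last two components of $f$ are $O_2$. So $df\cdot df=g$ holds in degrees $0$ and $1$ exactly when $dx^2=du^2+O_2$, that is, when $x=u+O_3$. Then
$$
f=(u,Q)+O_3,\qquad Q=(uy_1,\,z_2),
$$
and the equation in degree $2$ is $2\,du\,dx_3+dQ\cdot dQ=g_2$. By (4) and (5), it has a solution $x_3$, necessarily unique, if and only if
$$
|Q_v|^2=c^2(u^2+v^2),\qquad 2\,Q_v\cdot Q_{uu}=\Gamma(g_2).
$$
Here $Q_v=\bigl(y_v(0)u,\ z_{uv}(0)u+z_{vv}(0)v\bigr)$. Write the linear form $\Gamma(g_2)$ as $2c^2\,n\cdot(u,v)$ with $n\in\mathbb R^2$. In view of the signs in (3), the two conditions say that
$$
Q_v=c\,(u,v),\qquad Q_{uu}=c\,n. \tag{6}
$$
Their only solution is $Q=c\,(uv,\tfrac12v^2)+\tfrac12cu^2n$. Thus exactly one triple $(x_3,y_1,z_2)$ solves the equation in degree $2$.

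### Step 3. The linearized equation

For a scalar $\xi$ and a pair $\varphi=(\eta,\zeta)$, put
$$
L(\xi,\varphi)=du\,d\xi+dQ\cdot d\varphi .
$$
Let $A=G(L)/c$, $B=\Gamma(L)/c$ and $C=B_v-A_{uu}$. By (5) and (6),
$$
A=u\eta_v+v\zeta_v,\qquad B=u\eta_{uu}+v\zeta_{uu}+n\cdot\varphi_v . \tag{7}
$$
Consequently
$$
C=\zeta_{uu}-2\eta_{uv}+n\cdot\varphi_{vv}, \tag{8}
$$
$$
B-vC=(u\partial_u+2v\partial_v)\,\eta_u+n\cdot(\varphi_v-v\varphi_{vv}). \tag{9}
$$

**Lemma.** *For $m\ge3$, the map $L$ is a bijection from $H_{m+1}\times uH_{m-1}\times H_m$ onto the symmetric tensors with coefficients in $H_m$.*

*Proof.* Both spaces have dimension $3m+3$, so it suffices to prove injectivity. Suppose $L(\xi,\varphi)=0$, so that $A=B=C=0$. Since $u\mid\eta$, the equation $A=0$ gives $u^2\mid\zeta_v$. As $\zeta$ is homogeneous of degree $m\ge3$, it follows that $u^2\mid\zeta$. In particular $u\mid\varphi$.

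Suppose $u^k\mid\varphi$. The operator $u\partial_u+2v\partial_v$ multiplies each nonconstant monomial by a positive number, so (9) gives $u^k\mid\eta_u$. Then (8) gives $u^k\mid\zeta_{uu}$. Since $u\mid\eta$ and $u^2\mid\zeta$, integration in $u$ gives $u^{k+1}\mid\varphi$.

Thus every power of $u$ divides $\varphi$, and $\varphi=0$. Then $du\,d\xi=0$, so $\xi=0$. ∎

### Step 4. Degrees $m\ge3$

Let $x,y,z$ be any series that begin as in Step 2. Let $x^*,y^*,z^*$ consist of their terms of degree less than $m+1$, $m-1$, $m$ respectively, and let $f^*$ be the corresponding map (2). Put $\varphi=(uy_{m-1},z_m)$.

Since $b$ vanishes to order three, $b(y)-b(y^*)=(y-y^*)\,O_2=O_{m+1}$. Hence
$$
f-f^*=(x_{m+1}+O_{m+2},\ \varphi+O_{m+1}),\qquad f+f^*=2(u,Q)+O_3,
$$
and so
$$
df\cdot df-df^*\!\cdot df^*=d(f+f^*)\cdot d(f-f^*)=2L(x_{m+1},\varphi)+O_{m+1}.
$$
The equation $df\cdot df=g$ in degree $m$ is therefore
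$$
2L\bigl(x_{m+1},(uy_{m-1},z_m)\bigr)=\bigl(g-df^*\!\cdot df^*\bigr)_m .
$$
The right side involves only terms determined at earlier stages. By the Lemma, exactly one triple $(x_{m+1},y_{m-1},z_m)$ solves this equation. Induction on $m$ proves the Proposition, and with it Theorem 1. ∎

*Remark.* The eigenvalues of $u\partial_u+2v\partial_v$ on $H_{m-1}$ are $2m-k-2$ for $0\le k<m$. This explains the denominators found by elimination in [4, §4.2].

## 3. Supplement: proof of Theorem 2

We show that the series in the Proposition converge, by making the proof of the Lemma quantitative. The coordinate changes in Step 1 preserve analyticity.

### The equations

Write the formal solution as
$$
f=(x,w,z)=(u,Q)+\psi,\qquad \psi=(\xi,\varphi)=(\xi,\eta,\zeta)=O_3 .
$$
Then $2L(\psi)=h-d\psi\cdot d\psi$, where $h=g-du^2-dQ\cdot dQ=2\,du\,dx_3+O_3$ is convergent. By (5), the expressions (7) and (8) satisfy
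$$
\begin{aligned}
2cA&=a^{(3)}-|\psi_v|^2,\\
2cB&=a^{(2)}-2\psi_v\cdot\psi_{uu},\\
2cC&=a^{(1)}-2\psi_{uu}\cdot\psi_{vv}+2|\psi_{uv}|^2,
\end{aligned} \tag{10}
$$
where each $a^{(k)}$ is convergent and is $O_k$.

Since $x+b'(y)=u+O_2$, this series vanishes on a formal curve $u=\gamma(v)$ with $\gamma=O_2$. Write $P^\circ(v)=P(\gamma(v),v)$ and $t=y^\circ$. We have $dw=y\,dx+(x+b'(y))\,dy$ and $x^\circ=-b'(t)$. Restricting the first identity to the curve and differentiating the second gives
$$
w_u^\circ=t\,x_u^\circ,\qquad w_v^\circ=t\,x_v^\circ,\qquad x_u^\circ\gamma'+x_v^\circ=-b''(t)\,t'. \tag{11}
$$
We expand all series in $s=u-\gamma(v)$ and $v$. The coordinate derivations are then $\partial_s=\partial_u$ and $D=\partial_v+\gamma'\partial_u$. Subscripts still denote the original derivatives.

### Majorants

Put $\kappa=|n|$, and fix $0<\varepsilon\le1$ with $14\varepsilon\kappa\le1$. For $P=\sum p_{kl}s^kv^l$, define
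$$
[P]=\sum_{m\ge0} r^m\max_{k+l=m}\ \varepsilon^k|p_{kl}|\Big/\binom mk .
$$
For a vector, add the majorants of its components. We write $\ll$ for coefficientwise inequality and $[P]'$ for the derivative in $r$.

The series $[P]$ is the least $M(r)$ such that $M(s/\varepsilon+v)$ majorizes $P$, a device familiar from Goursat's proof of the Cauchy–Kovalevskaya theorem. Hence $[\,\cdot\,]$ is subadditive and submultiplicative. Comparing coefficients gives
$$
\begin{gathered}
{}[P^\circ]\ll[P],\qquad [DP]\ll[P]',\qquad \varepsilon[P_u]\ll[P]'\ll[(DP)^\circ]+\varepsilon[P_u],\\
{}[P-P(0)]\ll r[P]'\ll[\,sP_u+2vDP\,].
\end{gathered} \tag{12}
$$

Set
$$
S=[\psi_u]'+[\psi_v]'+[\gamma]',\qquad N=r+S^2 .
$$
Note that $S(0)=0$. Write $X\lesssim Y$ if $X\ll Y\,\Phi(r,S)$ for some convergent series $\Phi$ in two variables with nonnegative coefficients. This relation is transitive and respects sums and products. The symbol $\mathcal N$ denotes any nonnegative series that is $\lesssim N$. We shall prove that $S\lesssim N$.

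For $i,j\in\{u,v\}$, (12) gives
$$
[u],[v]\lesssim r,\qquad [\psi_i]\lesssim rS,\qquad [\psi_{ij}]\lesssim S .
$$
Substituting series with majorants $\lesssim r$ into a convergent series of order $k$ gives a majorant $\lesssim r^k$. So (10) yields
$$
[A_u],\ [A_v],\ [B]\lesssim rN,\qquad [C]\lesssim N. \tag{13}
$$

### The first component and the curve

The products $f_u\cdot f_{ij}$ are $E_u/2$, $E_v/2$ and $F_v-G_u/2$. They are convergent and $O_1$. With $e_1=(1,0,0)$, we have
$$
\xi_{ij}=f_u\cdot f_{ij}-(f_u-e_1)\cdot f_{ij},\qquad [f_u-e_1]\lesssim r,\qquad [f_{ij}]\lesssim1 .
$$
Thus $[\xi_{ij}]\lesssim r$. Also $[1/x_u]\lesssim1$, so the first equation in (11) gives $[t]\lesssim r$ and $[t']\lesssim1$. Since $b''(0)=0$, the third gives $[\gamma']\lesssim r$. Therefore
$$
[\xi_u]'+[\xi_v]'+[\gamma]'\lesssim r. \tag{14}
$$
In particular $[u-s]=[\gamma]\lesssim r^2$ and $[D\psi_i-\psi_{iv}]\lesssim r$. We use these two bounds below to exchange $u$ with $s$, and $\partial_v$ with $D$.

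### Values on the curve

By (6) and (11), $\eta_v^\circ=t\,\xi_v^\circ-c\gamma$. Differentiating gives $[(D\eta_v)^\circ]\lesssim r$, and hence $[\eta_v^\circ]\lesssim r^2$.

Now differentiate $A=u\eta_v+v\zeta_v$ and restrict to the curve. Up to terms with majorant $\lesssim r^2$, we get
$$
A_u^\circ\equiv v(D\zeta_u)^\circ,\qquad A_v^\circ\equiv\zeta_v^\circ+v(D\zeta_v)^\circ .
$$
For a series $P$ in $v$ alone, $r[P']\ll[P+vP']$. So (13) gives $[(D\zeta_u)^\circ],[(D\zeta_v)^\circ]\lesssim N$. By (12),
$$
[P]'\ll\varepsilon[P_u]+\mathcal N\qquad\text{for }P=\eta_v,\ \zeta_u,\ \zeta_v. \tag{15}
$$

### The main estimate

Put $T=[\varphi_v]'$. We follow the proof of the Lemma. First, (9), (12) and (13) give
$$
r[\eta_u]'\ll[s\eta_{uu}+2vD\eta_u]\ll\kappa\bigl([\varphi_v]+r[D\varphi_v]\bigr)+r\mathcal N\ll r\,(2\kappa T+\mathcal N).
$$
Next, (15), (8) and (13) give
$$
[\zeta_u]'\ll[\zeta_{uu}]+\mathcal N\ll2[\eta_u]'+\kappa T+\mathcal N\ll5\kappa T+\mathcal N .
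$$
Finally, (15) gives
$$
T\ll\varepsilon[\varphi_{uv}]+\mathcal N\ll\varepsilon[\varphi_u]'+\mathcal N\ll7\varepsilon\kappa T+\mathcal N\ll\tfrac12T+\mathcal N .
$$
Hence $T\lesssim N$, and then $[\varphi_u]'\lesssim N$. Together with (14), this proves
$$
S\ll(r+S^2)\,\Phi(r,S)
$$
for some convergent $\Phi$ with nonnegative coefficients.

### Conclusion

By the analytic implicit function theorem, the equation $\sigma=(r+\sigma^2)\Phi(r,\sigma)$ has a convergent solution with $\sigma(0)=0$. The coefficient of $r^m$ on the right is a polynomial, with nonnegative coefficients, in the coefficients of $\sigma$ of degree less than $m$. So $S\ll\sigma$ by induction. Therefore $\gamma$, $\psi_u$ and $\psi_v$ converge, and so does $f=(x,w,z)$.

It remains to show that $y$ converges. By Artin's theorem [1], a convergent equation that has a formal solution without constant term also has a convergent one. So there is a convergent $\tilde y=O_1$ with $x\tilde y+b(\tilde y)=w$. Subtracting $xy+b(y)=w$ gives $(\tilde y-y)(u+O_2)=0$, and hence $y=\tilde y$.

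Thus (2) is a real analytic cross cap with metric $g$ and characteristic function $b$. ∎
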